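\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\rt}{\mathrm{right}}

\begin{document}

\title[A short proof of the estimates for generalized paraproducts]
{A weighted Bellman function and a short proof of the estimates for generalized paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kova\v{c}'s $\rL^p$ estimates for dyadic paraproducts indexed by bipartite graphs. All vertices of one class, except for two cancellative ones, are absorbed into a maximal function weight. What remains is controlled by an explicit Bellman function. The proof needs no induction over partitions, no splitting into connected components, and no stopping time, and it gives a larger range of exponents.
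\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\emph{Paraproducts} have been a standard tool of analysis since the work of Bony \cite{Bn}, and their classical versions are covered by Calder\'on--Zygmund theory. That theory no longer suffices when the functions share some, but not all, of their variables. The basic example is the \emph{twisted paraproduct} of Demeter and Thiele \cite{DT}. Its boundedness was proved by Kova\v{c} \cite{K1}, in a range that a theorem of Bernicot \cite{Be} enlarges. In \cite{K2} Kova\v{c} went on to bound a form of this kind for every finite bipartite graph. The purpose of this paper is to give a simpler proof of that theorem.

Let $\cC$ be the set of dyadic squares $Q=I\times J$ in $\mathbb{R}^2$. For a dyadic interval $I$ with halves $I_\lf$ and $I_\rt$, put $h_I:=\mathbf{1}_{I_\lf}-\mathbf{1}_{I_\rt}$ and
\[
[f(x)]_{x\in I}:=\frac{1}{|I|}\int_I f(x)\,dx,\qquad
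\langle f(x)\rangle_{x\in I}:=[f(x)h_I(x)]_{x\in I}.
\]
Several variables in a subscript indicate an average in each of them, and $[F]_Q$ is the average of $F$ over $Q$.

Consider a bipartite graph with vertices $x_1,\ldots,x_m$ and $y_1,\ldots,y_n$, and with edge set $E\subseteq\{1,\ldots,m\}\times\{1,\ldots,n\}$. Two sets $S\subseteq\{1,\ldots,m\}$ and $T\subseteq\{1,\ldots,n\}$ mark the \emph{selected} vertices. Given bounded, measurable, compactly supported functions $F_{i,j}$ on $\mathbb{R}^2$, define
\[
\cA_{I\times J}:=\Big[\prod_{(i,j)\in E}F_{i,j}(x_i,y_j)\prod_{i\in S}h_I(x_i)\prod_{j\in T}h_J(y_j)\Big]_{\substack{x_1,\ldots,x_m\in I\\ y_1,\ldots,y_n\in J}} .
\]
The associated \emph{generalized paraproduct} is $\Lambda_{E,S,T}:=\sum_{Q\in\cC}|Q|\,\cA_Q$. For $(i,j)\in E$, take the connected component of this edge and let $d_{i,j}$ be the number of vertices in the larger of its two classes.

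\begin{theorem}[Kova\v{c} {\cite[Theorem 1.1]{K2}}]\label{thm:main}
Suppose that $|S|\geq2$ or $|T|\geq2$. If $\sum_{(i,j)\in E}1/p_{i,j}=1$ and $d_{i,j}<p_{i,j}<\infty$ for all $(i,j)\in E$, then
\begin{equation}\label{eq:main}
\sum_{Q\in\cC}|Q|\,|\cA_Q|\ \lesssim_{m,n,(p_{i,j})}\prod_{(i,j)\in E}\|F_{i,j}\|_{\rL^{p_{i,j}}(\mathbb{R}^2)} .
\end{equation}
In particular, the series $\Lambda_{E,S,T}$ converges absolutely and obeys the same bound.
\end{theorem}

As usual, $\lesssim$ denotes an inequality up to a constant depending on the indicated parameters. Our argument restricts the exponents only at two selected vertices, so it proves more.

\begin{theorem}\label{thm:degree}
Suppose that $1,2\in S$ and that no vertex is incident to all of the edges. Then \eqref{eq:main} holds whenever $\sum_{(i,j)\in E}1/p_{i,j}=1$, $1<p_{i,j}<\infty$, and
\[
p_{i,j}>\deg x_i\qquad\text{for all }(i,j)\in E\text{ with }i\in\{1,2\}.
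\]
\end{theorem}

The two standard examples are as follows.

\smallskip\noindent\emph{Classical paraproducts.} Here the edges are disjoint, and both theorems allow all $1<p_{i,j}<\infty$ with reciprocals summing to $1$.

\smallskip\noindent\emph{Twisted paraproduct.} Here $E=\{(1,1),(1,2),(2,1)\}$, $S=\{1,2\}$, and $T=\emptyset$. Theorem \ref{thm:main} needs all three exponents to exceed $2$. Theorem \ref{thm:degree} also allows $1<p_{2,1}\leq2$, which is a part of the extension known from \cite{Be}.

\smallskip
The proof in \cite{K2} first treats complete bipartite graphs on a tree of squares. It expands the differences of many Bellman functions into signed terms and absorbs the errors by an induction over pairs of integer partitions. A case analysis of connected components and a stopping time with $|E|$ parameters follow. Kova\v{c} and Thiele \cite{KT} built a T(1) theorem on this scheme, and Stip\v{c}i\'c \cite{Sp} extended it, together with the induction, to hypergraphs. We know of no other proof of Theorem \ref{thm:main}.

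We keep two ideas from \cite{K1} and \cite{K2}, along with the notation. One is telescoping over dyadic squares. The other is that a box-type average can be read in two ways, each of which shows convexity in one variable. The new point is that this convexity survives the insertion of a weight $w(y)$ that increases as the square shrinks. Such a weight can dominate everything contributed by $x_3,\ldots,x_m$, and then no error terms arise. Working on one-dimensional fibers is in the spirit of \cite{Be}. Using powers of a running maximal function as weights is a classical device for martingales; see Garsia \cite{G}. Apart from the inequalities of H\"older and Jensen, the only result we use without proof is the $\rL^r$ bound, $r>1$, for the dyadic maximal function.

Section \ref{sec:weights} introduces the weights, Section \ref{sec:vertex} estimates the contribution of one selected vertex, and Section \ref{sec:proof} deduces both theorems. Sections \ref{sec:example} and \ref{sec:remarks} contain an example and remarks, which the proof does not use.

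\section{Bellman functions with maximal weights}\label{sec:weights}

In this section and the next we fix $1<r<\infty$ and a bounded, strictly positive Borel function $\Phi\in\rL^r(\mathbb{R}^2)$. Let $\rM$ be the maximal operator over dyadic squares, and let $\rM_1$ be the dyadic maximal operator in the first variable. Both are bounded on $\rL^r(\mathbb{R}^2)$. For $Q=I\times J\in\cC$ and $y\in\mathbb{R}$ set
\[
\lambda_Q:=\sup_{R\supseteq Q}\,[\rM_1\Phi]_{R},\qquad
w_Q(y):=\lambda_Q+\sup_{K\supseteq I}\,[\Phi(x,y)]_{x\in K},
\]
where $R$ runs over dyadic squares and $K$ over dyadic intervals. The second supremum is at most $\rM_1\Phi(x,y)$ for every $x\in I$, so
\begin{equation}\label{eq:size}
0<\lambda_Q\leq w_Q,\qquad [w_Q(y)]_{y\in J}\leq2\lambda_Q .
\end{equation}
If $Q'$ is one of the four children of $Q$, then the definitions give
\begin{equation}\label{eq:child}
w_Q\leq w_{Q'},\qquad \lambda_Q\leq\lambda_{Q'}\leq4\lambda_Q .
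\end{equation}
Finally, suppose that $0\leq G_j\leq\Phi^{\theta_j}$ with $\theta_j>0$ and $\sum_j\theta_j\leq1$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\Big[\prod_jG_j(x,y_j)\Big]_{x\in I}\leq\prod_j[\Phi(x,y_j)]_{x\in I}^{\theta_j}\leq\prod_jw_Q(y_j)^{\theta_j}.
\end{equation}

For a family of numbers $(\cX_Q)_{Q\in\cC}$ write
\[
\Box\cX_Q:=\frac14\sum_{Q'\text{ child of }Q}\cX_{Q'}-\cX_Q .
\]
The following summation by parts takes the place of a stopping time.

\begin{lemma}\label{lem:sum}
Let $k\geq1$. If $0\leq\cX_Q\leq A\lambda_Q^k$ and $\Box\cX_Q\geq0$ for all $Q\in\cC$, then
\[
\sum_{Q\in\cC}|Q|\,\lambda_Q^{r-k}\,\Box\cX_Q\ \lesssim_{A,k,r}\|\Phi\|_{\rL^r}^r .
\]
\end{lemma}

\begin{proof}
Let $Q'$ be a child of $Q$. By \eqref{eq:child} and the mean value theorem, there is a constant $C=C(A,k,r)$ such that
\[
\big|\lambda_{Q'}^{r-k}-\lambda_Q^{r-k}\big|\,\cX_{Q'}\leq C\lambda_Q^{r-1}(\lambda_{Q'}-\lambda_Q)\leq C(\lambda_{Q'}^r-\lambda_Q^r).
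\]
Hence the Bellman function
\[
\cB_Q:=\lambda_Q^{r-k}\cX_Q+C\lambda_Q^r
\]
satisfies $\cB_{Q'}\geq\lambda_Q^{r-k}\cX_{Q'}+C\lambda_Q^r$. Averaging over the children gives $\Box\cB_Q\geq\lambda_Q^{r-k}\Box\cX_Q$.

Let $b_l$ be the sum of $|Q|\cB_Q$ over the squares of side $2^{-l}$. Since $\lambda_Q\leq\rM\rM_1\Phi$ on $Q$,
\[
0\leq b_l\leq(A+C)\|\rM\rM_1\Phi\|_{\rL^r}^r\lesssim_{A,k,r}\|\Phi\|_{\rL^r}^r .
\]
The sum of $|Q|\Box\cB_Q$ over the same squares equals $b_{l+1}-b_l$. Sum over $|l|\leq L$ and let $L\to\infty$.
\end{proof}

\section{A single vertex estimate}\label{sec:vertex}

A selected vertex of degree $k$ will contribute a weighted square function of the following form.

\begin{proposition}[Single vertex estimate]\label{prop:vertex}
Let $k\geq1$ be an integer. For $j=1,\ldots,k$, let $0<\theta_j<1/k$ and let $G_j$ be a Borel function with $0\leq G_j\leq\Phi^{\theta_j}$. For $Q=I\times J$ put
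\[
\cS_Q:=\bigg[\Big\langle\prod_{j=1}^kG_j(x,y_j)\Big\rangle_{x\in I}^2\ \prod_{j=1}^kw_Q(y_j)^{1-2\theta_j}\bigg]_{y_1,\ldots,y_k\in J}.
\]
Then
\[
\sum_{Q\in\cC}|Q|\,\lambda_Q^{r-k}\cS_Q\ \lesssim_{k,r,(\theta_j)}\|\Phi\|_{\rL^r}^r .
\]
\end{proposition}

By Lemma \ref{lem:sum}, it suffices to find numbers $\cX_Q$ with
\begin{equation}\label{eq:goal}
0\leq\cX_Q\lesssim_{k,(\theta_j)}\lambda_Q^k\qquad\text{and}\qquad\Box\cX_Q\geq\cS_Q .
\end{equation}
We will use that the averages of a function $f$ over the two halves of $I$ are $[f(x)]_{x\in I}\pm\langle f(x)\rangle_{x\in I}$.

\subsection{Proof of Proposition \ref{prop:vertex} when all $\theta_j\leq1/2$}

This case includes every $k\geq2$. For intervals $I,J$ and a bounded positive weight $w$, define
\begin{align}
X(I,J,w)&:=\bigg[\Big[\sum_{j=1}^kG_j(x,y)\,G_j(x',y)\,w(y)^{1-2\theta_j}\Big]_{y\in J}^k\bigg]_{x,x'\in I}\label{eq:first}\\
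&\phantom{:}=\sum_{j_1,\ldots,j_k=1}^k\bigg[\Big[\prod_{\nu=1}^kG_{j_\nu}(x,y_\nu)\Big]_{x\in I}^2\ \prod_{\nu=1}^kw(y_\nu)^{1-2\theta_{j_\nu}}\bigg]_{y_1,\ldots,y_k\in J}.\label{eq:second}
\end{align}
The second line follows by expanding the $k$-th power and applying Fubini's theorem. Put $\cX_Q:=X(I,J,w_Q)$. Since $\sum_\nu\theta_{j_\nu}\leq1$, inequality \eqref{eq:holder} bounds each summand of \eqref{eq:second}, for $w=w_Q$, by $[w_Q(y)]_{y\in J}^k$. Thus $0\leq\cX_Q\leq(2k\lambda_Q)^k$ by \eqref{eq:size}.

Now let $I'$ and $J'$ run over the halves of $I$ and $J$. Then
\begin{align*}
\frac14\sum_{I',J'}X(I',J',w_{I'\times J'})
&\geq\frac14\sum_{I',J'}X(I',J',w_Q)\\
&\geq\frac12\sum_{I'}X(I',J,w_Q)\ \geq\ X(I,J,w_Q)+\cS_Q .
\end{align*}
The first inequality holds by \eqref{eq:child}, because $1-2\theta_j\geq0$. The second is the convexity of $t\mapsto t^k$ on $[0,\infty)$, applied in \eqref{eq:first} for fixed $x,x'$. For the third, apply
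\[
\tfrac12(u+v)^2+\tfrac12(u-v)^2=u^2+v^2
\]
to the squared averages in \eqref{eq:second}. Every summand gains a nonnegative amount, and the summand with $(j_1,\ldots,j_k)=(1,\ldots,k)$ gains exactly $\cS_Q$. This proves \eqref{eq:goal}.

\subsection{Proof of Proposition \ref{prop:vertex} in the remaining case}

Now $k=1$ and $\theta:=\theta_1\in(1/2,1)$. Put $q:=1/\theta\in(1,2)$. As in the classical proof of the Littlewood--Paley inequality for such exponents \cite[Chapter IV]{St}, we use the convexity of $t^q$. Let $c:=2^{q-3}q(q-1)$ and
\[
\cX_Q:=c^{-1}\big[[G_1(x,y)]_{x\in I}^q\big]_{y\in J}.
\]
By \eqref{eq:holder} and \eqref{eq:size} we have $0\leq\cX_Q\leq2c^{-1}\lambda_Q$.

Fix $y\in J$ and write $u=[G_1(x,y)]_{x\in I}$, $v=\langle G_1(x,y)\rangle_{x\in I}$, and $w=w_Q(y)$. Then $0\leq u\pm v\leq2u\leq2w^\theta$. On $(0,2w^\theta]$ the second derivative of $t^q$ is at least $2cw^{1-2\theta}$, so
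\[
\tfrac12(u+v)^q+\tfrac12(u-v)^q-u^q\geq c\,v^2w^{1-2\theta}.
\]
Averaged over $y\in J$, this reads $c\,\Box\cX_Q\geq c\,\cS_Q$, and \eqref{eq:goal} follows. \qed

\section{Completing the proofs of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By multilinearity of $\cA_Q$ we may assume that the $F_{i,j}$ are nonnegative Borel functions with $\|F_{i,j}\|_{\rL^{p_{i,j}}}=1$. Put $N_i:=\{j:(i,j)\in E\}$ and $k_i:=|N_i|=\deg x_i$. We may assume $k_1,k_2\geq1$, since otherwise every $\cA_Q$ vanishes.

No vertex meets all of the edges, so the sum of $1/p_{i,j}$ over the edges at any one vertex is less than $1$. Hence, for $r>1$ close enough to $1$, the numbers $\theta_{i,j}:=r/p_{i,j}$ satisfy
\begin{equation}\label{eq:theta}
\sum_{j\in N_i}\theta_{i,j}\leq1\ \text{ for all }i,\qquad
a_j:=\!\sum_{i:\,j\in N_i}\!\theta_{i,j}\leq1\ \text{ for all }j,\qquad
\theta_{i,j}<\frac1{k_i}\ \text{ for }i=1,2.
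\end{equation}
Fix such an $r$ and note that $\sum_ja_j=r$. We use the weights of Section \ref{sec:weights} built from
\[
\Phi(x,y):=e^{-|x|-|y|}+\sum_{(i,j)\in E}F_{i,j}(x,y)^{1/\theta_{i,j}} ,
\]
where the first term only makes $\Phi$ strictly positive. Then $F_{i,j}\leq\Phi^{\theta_{i,j}}$ and $\|\Phi\|_{\rL^r}\leq4+|E|$.

Fix $Q=I\times J$. For $i=1,2$ put
\[
V_i:=\Big\langle\prod_{j\in N_i}F_{i,j}(x,y_j)\Big\rangle_{x\in I}\ \prod_{j\in N_i}w_Q(y_j)^{-\theta_{i,j}} .
\]
When $y_1,\ldots,y_n$ are fixed, the average over $x_1,\ldots,x_m$ in $\cA_Q$ is a product of $m$ one-dimensional averages. For $i\geq3$, whether or not $x_i$ is selected, \eqref{eq:holder} bounds the modulus of the $i$-th factor by $\prod_{j\in N_i}w_Q(y_j)^{\theta_{i,j}}$. Therefore
\[
|\cA_Q|\leq\Big[|V_1V_2|\prod_{j=1}^nw_Q(y_j)^{a_j}\Big]_{y_1,\ldots,y_n\in J}
\leq\lambda_Q^{r-n}\sum_{i=1}^2\Big[V_i^2\prod_{j=1}^nw_Q(y_j)\Big]_{y_1,\ldots,y_n\in J}.
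\]
In the second step we used $|V_1V_2|\leq V_1^2+V_2^2$ and $w_Q^{a_j}\leq\lambda_Q^{a_j-1}w_Q$. The latter holds because $w_Q\geq\lambda_Q$ and $a_j\leq1$.

In the $i$-th summand, each of the $n-k_i$ variables $y_j$ with $j\notin N_i$ contributes the factor $[w_Q(y)]_{y\in J}\leq2\lambda_Q$. The average over the other variables is exactly the quantity $\cS_Q$ of Proposition \ref{prop:vertex} for the functions $(F_{i,j})_{j\in N_i}$ and the exponents $(\theta_{i,j})_{j\in N_i}$. Denoting it by $\cS_Q^{(i)}$, we obtain
\[
|\cA_Q|\leq2^n\big(\lambda_Q^{r-k_1}\cS_Q^{(1)}+\lambda_Q^{r-k_2}\cS_Q^{(2)}\big).
\]
Proposition \ref{prop:vertex} now gives $\sum_Q|Q||\cA_Q|\lesssim\|\Phi\|_{\rL^r}^r\lesssim1$, with constants depending only on $m$, $n$, and $(p_{i,j})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After exchanging the two coordinates and relabeling the vertices if necessary, we have $1,2\in S$. The neighbors of a vertex all lie in one class of its component, so
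\[
p_{i,j}>d_{i,j}\geq\max\{\deg x_i,\deg y_j\}\geq1 .
\]
If some vertex met every edge, all exponents would exceed $|E|$, contradicting $\sum1/p_{i,j}=1$. Thus Theorem \ref{thm:degree} applies.
\end{proof}

\section{An illustrative example}\label{sec:example}

Take the complete bipartite graph with $m=3$ and $n=2$. Up to exchanging the coordinates, this is the completed component that occupies most of \cite[Section 5]{K2}. Let $S=\{1,2\}$ and let all $p_{i,j}$ equal $6$. The choice $r=2$, $\theta_{i,j}=1/3$ satisfies \eqref{eq:theta}. By \eqref{eq:holder}, the average in $x_3$ is at most $w_Q(y_1)^{1/3}w_Q(y_2)^{1/3}$, so
\[
|\cA_Q|\leq\sum_{i=1}^2\Big[\big\langle F_{i,1}(x,y_1)F_{i,2}(x,y_2)\big\rangle_{x\in I}^2\,w_Q(y_1)^{1/3}w_Q(y_2)^{1/3}\Big]_{y_1,y_2\in J}\leq\Box\cB_Q ,
\]
where
\[
\cB_Q=\sum_{i=1}^2\bigg[\Big[\sum_{j=1}^2F_{i,j}(x,y)F_{i,j}(x',y)\,w_Q(y)^{1/3}\Big]_{y\in J}^2\bigg]_{x,x'\in I}\leq32\lambda_Q^2 .
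\]
Since $r=k_1=k_2$, the correction term in Lemma \ref{lem:sum} is not needed, and this is the entire Bellman function.

\section{Closing remarks}\label{sec:remarks}

\subsection{On the range of exponents}

For a cycle of length $2l$, Theorem \ref{thm:main} requires $p_{i,j}>l$ on every edge. In \cite[Section 6]{K2} this is relaxed to $p_{i,j}>2$ when $l$ is even and the selected vertices are suitably placed. Theorem \ref{thm:degree} covers every $l\geq2$ and any two selected vertices of the same class, and it requires $p_{i,j}>2$ on four edges only.

We do not claim that the range in Theorem \ref{thm:degree} is optimal. The degree enters through the terms of \eqref{eq:second} in which one function is repeated $k$ times.

\subsection{On graphs that are not bipartite}

We used the bipartite structure to factor the average over $x_1,\ldots,x_m$, so the argument says nothing about the triangle. The triangular Hilbert transform, mentioned as an open problem in \cite{K2}, has recently been bounded by different methods in the preprints \cite{O} and \cite{LLWW}.

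\end{document}
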